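\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\Large \textbf{A Positive Energy Theorem for Eguchi-Hanson Solitons}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\small We prove that the Eguchi-Hanson soliton has the least energy among all initial data on the same manifold that approach AdS$_5/\mathbb{Z}_p$, obey the dominant energy condition, and are invariant under one circle action, which at infinity rotates the Hopf fibre. The data may be arbitrarily far from the soliton and need not be time-symmetric. Only slices of the soliton attain the bound. The theorem also covers a class of other topologies, including black holes. We obtain the corresponding bound for time-symmetric data in all higher odd dimensions.}
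\end{center}

A gauge theory on the quotient $S^3/\Gamma$ can have a lower vacuum energy density than the same theory on $S^3$, although the two spaces are locally identical. At strong coupling the AdS/CFT correspondence turns the computation of this energy into a problem in classical gravity: one must minimize the energy over all solutions asymptotic to AdS$_5/\Gamma$ \cite{HoroJac}.

For $\Gamma=\mathbb{Z}_p$ acting along the Hopf fibre with $p\geq3$, Clarkson and Mann \cite{CM1} found a smooth static solution, the Eguchi-Hanson (EH) soliton, whose energy is below that of the orbifold. They conjectured that it is the ground state and gave evidence at second order in perturbation theory. They made the same conjecture for its analogues in higher odd dimensions \cite{CM2}.

Later work has dealt with small perturbations or special families. Dafermos and Holzegel showed that the soliton is a local minimum of the energy among $SU(2)\times U(1)$-invariant data \cite{DH}. Dold \cite{Dold} reports this result and states the global bound as a conjecture even in that class, where all fields depend on one coordinate. Explicit time-symmetric data were constructed in \cite{Copsey,ChenZhang}, and scalar modes and phase transitions were studied in \cite{DHKM}. The parallel conjecture for the AdS soliton \cite{HoroMyers} was established in special cases \cite{BCHMN,LiangZhang} and then, for time-symmetric data, by Brendle and Hung \cite{BH}. Their proof uses minimal hypersurfaces anchored on the cycles of a torus, and $S^3/\mathbb{Z}_p$ has no such cycles. Witten's argument \cite{Witten} in its asymptotically locally AdS form \cite{ChengSk,Ralla} needs a spin structure admitting Killing spinors at infinity, which the soliton lacks.

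Here we prove the five-dimensional conjecture nonperturbatively for data with a single Killing vector. The fields may depend arbitrarily on the other three spatial coordinates, and extrinsic curvature and matter are allowed. In particular this settles, for the standard falloff given below, the $SU(2)\times U(1)$ conjecture stated in \cite{Dold}.

We use spinors on the space of orbits of the Killing vector, and combine three known devices. These are a superpotential that need not come from supergravity \cite{Boucher}, a Maxwell term in the spinor surface integral \cite{GKLTT,NS}, and a magnetic twist that cancels the curvature of a two-sphere \cite{Romans}. Spinors have also been applied to AdS solitons carrying gauge fields \cite{Anabalon}, and spinors singular at a bolt have been used to bound negative mass when $\Lambda=0$ \cite{Dai}. The new ingredient is a choice of couplings for which the spinor identity is nonnegative on all our data and vanishes on the EH soliton.

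We set the AdS radius $\ell$ to one, so that $\Lambda=-6$. The soliton is
\begin{gather}
ds^2=-N^2dt^2+\frac{dr^2}{N^2f}+r^2f\,(d\psi+A_0)^2+\frac{r^2}{4}d\Omega_2^2 ,\label{soliton}\\
N^2=1+r^2,\qquad f=1-\frac{a^4}{r^4},\qquad A_0=\tfrac12\cos\theta\,d\phi .\notag
\end{gather}
Our $\psi$ is half that of \cite{CM1} and has period $2\pi/p$. Smoothness at the bolt $r=a$ requires $a=a_p$, where $a_p^2=p^2/4-1$. We write $\bar g$ for the spatial metric with $a=0$.

Consider smooth initial data $(M,g,K)$, where $M$ is a connected orientable four-manifold consisting of a compact set and one end $(r_0,\infty)\times S^3/\mathbb{Z}_p$. In the end we require, in the norm of $\bar g$,
\begin{equation}
|g-\bar g|+|\bar\nabla(g-\bar g)|+|K|=\mathcal{O}(r^{-\alpha}),\qquad\alpha>2 .\label{falloff}
\end{equation}
The metric falloff of \cite{CM1} corresponds to $\alpha=4$. The dominant energy condition is $\mu\geq|J|$, where
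\begin{equation}
2\mu=R_g+12+(\tr K)^2-|K|^2,\qquad J=\operatorname{div}K-d\tr K .\label{constraints}
\end{equation}
We allow $M$ to have an inner boundary, provided each component is weakly future or past trapped. This means that $H+\tr_{\partial M}K\leq0$ or $H-\tr_{\partial M}K\leq0$ on it, with $H$ the mean curvature for the normal pointing into $M$.

The energy relative to the orbifold is the following limit, which we assume exists:
\begin{equation}
\mathcal{E}=\frac1{8\pi G}\lim_{r\to\infty}\oint_{r}N\,(\bar H-H),\qquad\bar H=\frac{3N}{r}.\label{energy}
\end{equation}
Here $H$ is the outward mean curvature of a surface of constant $r$. This is the usual Abbott-Deser energy \cite{AD}. Indeed, with $e=g-\bar g$ and $\nu$ the normal, the first variation of $H$ shows that $2N(\bar H-H)$ equals $N(\operatorname{div}e-d\tr e)(\nu)+(\tr e)\partial_\nu N-e(\bar\nabla N,\nu)$, up to a tangential divergence and terms $\mathcal{O}(r^{-1-\alpha}+r^{1-2\alpha})$.

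Our two further hypotheses are these.
\begin{itemize}
\item[(S)] A circle acts on $M$ preserving $g$ and $K$, and in the end it is generated by $\partial_\psi$.
\item[(T)] The action is free away from its fixed set, which does not meet $\partial M$. If $Q$ is the space of free orbits, the Chern number of the circle bundle on every closed oriented surface in $Q$ is a multiple of $p$.
\end{itemize}
Our main result is that \emph{for $p\geq3$ all such data obey, with $\ell$ restored,}
\begin{equation}
\mathcal{E}\geq\mathcal{E}_p=-\frac{\pi\ell^2(p^2-4)^2}{128\,Gp},\label{main}
\end{equation}
\emph{where $\mathcal{E}_p$ is the energy of the EH soliton. If equality holds, then $\partial M$ is empty and the data are those of a spacelike hypersurface in the soliton.} Adding the Casimir energy $3\pi\ell^2/(32Gp)$ to $\mathcal{E}_p$ gives the counterterm mass found in \cite{CM1}.

An isolated fixed point would be surrounded by a sphere of Chern number $\pm1$, so under (T) the fixed set consists of surfaces (bolts). \emph{On the soliton manifold, and on any $M$ without boundary having the integral homology of $S^2$, condition \emph{(T)} follows from \emph{(S)}.} To see this we use two standard facts \cite{Bredon}. The fixed set of the circle has Euler number $\chi(M)=2$. Also, the fixed set of the circle, or of a subgroup of prime order, has total Betti number at most that of $M$, with coefficients rational or modulo the prime respectively.

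The fixed set is therefore two points or one sphere. Let $\xi$ generate the action and put $\eta=g(\xi,\cdot)/|\xi|^2$. The form $\eta\wedge d\eta$ is closed. For two fixed points with weights $(m_i,n_i)$, Stokes' theorem would give $p=\sum\pm1/(m_in_i)\leq2$. Hence the fixed set is a sphere. The Betti number bound then leaves no room for other points fixed by a subgroup, so the action is free elsewhere. Loops in the orbit space lift to $M$, so its first homology vanishes. By duality its second homology is generated by the sphere at infinity, whose Chern number is $p$.

To prove (\ref{main}) we begin by reducing along the circle. Away from the bolts
\begin{equation}
g=q+u^2(d\psi+A)^2 ,
\end{equation}
where $q$ is a metric on the three-manifold $Q$, with derivative $D$. We orient $Q$ so that $\oint dA=2\pi$ at infinity. In an orthonormal frame with $e_4=u^{-1}\partial_\psi$ and $i,j=1,2,3$, define
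\begin{gather*}
v=D\log u,\qquad B=\tfrac12u\ast dA,\\
E_i=K_{i4},\qquad\kappa=K_{44},\qquad P_{ij}=K_{ij}-(\tr K)\delta_{ij}.
\end{gather*}
Then $\nabla_ie_4=\varepsilon_{ijk}e_jB_k$, $\nabla_4e_4=-v$ and $R_g=R_q-2u^{-1}\Delta u-2|B|^2$. The constraints (\ref{constraints}) and the Bianchi identity become
\begin{align}
2\mu&=R_q+12-2D\cdot v-2\left(|v|^2+|B|^2+|E|^2\right)+\tfrac12(\tr P)^2-|P|^2-\tfrac32\kappa^2,\notag\\
J_i&=D_jP_{ij}+P_{ij}v_j-\tfrac12(\tr P+3\kappa)v_i-2(E\times B)_i,\label{reduced}\\
J_4&=D\cdot E+2v\cdot E,\qquad D\cdot B=v\cdot B.\notag
\end{align}

The orientable three-manifold $Q$ is spin. Condition (T) says that the periods of $dA$ lie in $2\pi\mathbb{Z}$, so there is a line bundle with connection locally equal to $d-iA$. We twist the spinors of $Q$ by this bundle and take two copies, keeping the name $D$ for the derivative. Let $\sigma_i$ be the Pauli matrices acting on the spinor index, let $\tau_1,\tau_2,\tau_3$ be those mixing the two copies, and put $\sigma_{ij}=\frac12[\sigma_i,\sigma_j]$. The Lichnerowicz formula is
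\begin{equation}
-\sigma_{ij}D_iD_j=\frac{R_q}{4}-\frac{2\,\sigma\cdot B}{u}.\label{lich}
\end{equation}

For two functions $W(u)$ and $\lambda(u)$, to be fixed shortly, set
\begin{gather}
m_i=-v_i+P_{ij}\sigma_j\tau_3+W\sigma_i\tau_1+\lambda Z_i,\qquad Z_i=B_i\tau_1-E_i\tau_2,\label{m}\\
\hat D_i=D_i+\tfrac12m_i-\tfrac14\sigma_i\,\sigma\cdot m,\qquad
j_i=-\re\langle\ep,\sigma_{ij}D_j\ep\rangle+\tfrac12\langle m_i\rangle .\notag
\end{gather}
Throughout, $\langle T\rangle$ stands for $\langle\ep,T\ep\rangle$. The matrices $m_i$ are Hermitian, and so is $\sigma\cdot m=-\sigma\cdot v+(\tr P)\tau_3+3W\tau_1+\lambda\,\sigma\cdot Z$. Since $-\sigma_{ij}(\hat D_j-D_j)=\frac12m_i$, completing the square and using (\ref{lich}) gives
\begin{gather}
D\cdot j=|\hat D\ep|^2-|\sigma\cdot\hat D\ep|^2+\langle V\rangle,\label{div}\\
4V=R_q-\frac{8\,\sigma\cdot B}{u}+2D\cdot m-m_im_i+\tfrac12(\sigma\cdot m)^2 .\notag
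\end{gather}

To evaluate $V$ we introduce the Hermitian matrices
\begin{equation*}
S=\sigma\cdot v+\kappa\tau_3,\qquad\Phi=\sigma\cdot B\,\tau_1+\sigma\cdot E\,\tau_2 ,
\end{equation*}
which satisfy
\begin{gather}
S^2=|v|^2+\kappa^2+2\kappa\,\sigma\cdot v\,\tau_3,\qquad
\Phi^2=|B|^2+|E|^2+2(E\times B)\cdot\sigma\,\tau_3,\notag\\
\tfrac12\{S,\Phi\}=v\cdot B\,\tau_1+v\cdot E\,\tau_2 .\label{SPhi}
\end{gather}
Let a dot denote $u\,d/du$. Direct multiplication gives
\begin{align*}
\tfrac12(\sigma\cdot m)^2-m_im_i={}&-\tfrac12|v|^2+\tfrac12(\tr P)^2-|P|^2+\tfrac32W^2-\tfrac12\lambda^2\Phi^2\\
&+\left(2P_{ij}v_j-v_i\tr P\right)\sigma_i\tau_3\\
&-W\sigma\cdot v\,\tau_1+\lambda\,v\cdot Z+\lambda W\sigma\cdot B,\\
2D\cdot m={}&-2D\cdot v+2(D_jP_{ij})\sigma_i\tau_3+2\dot W\sigma\cdot v\,\tau_1\\
&+2\dot\lambda\,v\cdot Z+2\lambda\,D\cdot Z .
\end{align*}
Inserting (\ref{reduced}) we find
\begin{align}
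4V={}&2\left(\mu+J_i\sigma_i\tau_3-\lambda J_4\tau_2\right)+U,\label{V}\\
U={}&\tfrac32S^2+\left(2-\tfrac12\lambda^2\right)\Phi^2+\tfrac32\lambda\{S,\Phi\}+2\dot\lambda\,v\cdot Z\notag\\
&+(2\dot W-W)\,\sigma\cdot v\,\tau_1+\left(\lambda W-\frac8u\right)\sigma\cdot B+\tfrac32W^2-12 .\label{U}
\end{align}
The four matrices $\sigma_i\tau_3$ and $\tau_2$ anticommute. Hence the first term of (\ref{V}) is nonnegative whenever $|\lambda|\leq1$, by the dominant energy condition.

We now choose $W$ and $\lambda$ so that $U$ is nonnegative too. Fix any $a>0$, and let $\rho>a$ be the radius at which the circle in (\ref{soliton}) has size $u$:
\begin{equation*}
u^2=\rho^2-\frac{a^4}{\rho^2},\qquad n=\sqrt{1+\rho^2},\qquad f=\frac{u^2}{\rho^2},\qquad w=2-f .
\end{equation*}
From now on these are functions of $u$, and so are defined on $Q$ for any data. Our choice is
\begin{equation}
W=\frac{2n}{u}+\frac un,\qquad\lambda=\frac1n .\label{choice}
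\end{equation}
Since $\rho\dot\rho=u^2/w$, we have
\begin{equation}
x\equiv\frac{\dot n}{n}=-\frac{\dot\lambda}{\lambda}=\frac fw\,(1-\lambda^2),\qquad
c\equiv\frac{x^2}{\rho^2}<\lambda^2(1-\lambda^2),\label{xc}
\end{equation}
where the inequality uses $0<f<1<w$ and $\lambda^2\rho^2=1-\lambda^2$. Let $v_0=nw/u$ and $B_0=f/u$, the values that $|v|$ and $|B|$ take in (\ref{soliton}). From $\dot W=(x-1)(2n/u-u/n)$, $2n-u^2/n=nw+f/n$ and $cnw=xf/n$ we obtain
\begin{align*}
2\dot W-W&=-\frac{3nw+(3-2x)f/n}{u}=-(3-2c)v_0-3\lambda B_0,\\
\lambda W-\frac8u&=\frac{f(1-\lambda^2)-6}{u}=-3\lambda v_0-(2+\lambda^2)B_0,\\
\tfrac32W^2-12&=\frac{3(nw+f/n)^2}{2u^2}=\left(\tfrac32-c\right)v_0^2+3\lambda v_0B_0+\left(1+\tfrac12\lambda^2\right)B_0^2 .
\end{align*}
In terms of the spinors $X=(S-v_0\tau_1)\ep$ and $Y=(\Phi-B_0\tau_1)\ep$, these three identities turn (\ref{U}) into
\begin{align}
\langle U\rangle={}&\left(\tfrac32-c\right)|X|^2+3\lambda\re\langle X,Y\rangle+\left(1+\tfrac12\lambda^2\right)|Y|^2\notag\\
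&+\frac{x^2}{\rho^2}|S\ep|^2+\lambda^2\rho^2|\Phi\ep|^2-2x\lambda\langle v\cdot Z\rangle .\label{squares}
\end{align}
The first line is positive definite in $(X,Y)$, because by (\ref{xc}) its determinant is
\begin{equation*}
\tfrac32(1-\lambda^2)-c\left(1+\tfrac12\lambda^2\right)>(1-\lambda^2)\left(\tfrac32-\lambda^2-\tfrac12\lambda^4\right)>0 .
\end{equation*}

For the second line, note that $v\cdot Z$ differs from $\frac12\{S,\Phi\}$ only in the sign of $\tau_2$. Replacing $\ep$ by $\ep'=e^{i\vartheta\tau_3}\ep$ leaves $|S\ep|$ and $|\Phi\ep|$ unchanged, since $\tau_3$ commutes with $S$ and anticommutes with $\Phi$. It also rotates the pair $(\langle\tau_1\rangle,\langle\tau_2\rangle)$. At any given point we choose $\vartheta$ to take this pair to $(\langle\tau_1\rangle,-\langle\tau_2\rangle)$. Then
\begin{equation*}
\langle v\cdot Z\rangle=\re\langle S\ep',\Phi\ep'\rangle\leq|S\ep|\,|\Phi\ep| ,
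\end{equation*}
so the second line is at least $(x|S\ep|/\rho-\lambda\rho|\Phi\ep|)^2$. Thus $V\geq0$ for every $a>0$.

We next examine the boundary terms, which are what select $a_p$. Fix $a>a_p$. Let $Q_{\delta,L}$ be the compact connected region obtained by deleting $r>L$ and the points within a small distance $\delta$ of the bolts. Let $\Sigma$ be one of its boundary components and $\nu$ the normal pointing out of the region. From here on $H$ is the mean curvature, with respect to $\nu$, of the hypersurface of $M$ lying over $\Sigma$. It equals that of $\Sigma$ plus $v_\nu$. The Gauss formula for spinors gives $j\cdot\nu=\re\langle\ep,\mathcal{B}\ep\rangle$, with
\begin{equation}
\mathcal{B}=\mathcal{D}+\tfrac12\left(-H+P_{\nu i}\sigma_i\tau_3+W\sigma_\nu\tau_1+\lambda Z_\nu\right).\label{bdry}
\end{equation}
Here $\mathcal{D}=-\sigma_\nu\sigma_ID^\Sigma_I$ ($I=1,2$) is the intrinsic twisted Dirac operator of $\Sigma$. It is self-adjoint and anticommutes with $\sigma_\nu$. We shall repeatedly use the fact that an operator anticommuting with a Hermitian involution has zero expectation value in each of its eigenspaces.

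On a component of $\partial M$ we impose $\sigma_\nu\tau_3\ep=\pm\ep$, as in \cite{GHHP}. Since $P_{\nu\nu}=-\tr_{\partial M}K$, this gives $j\cdot\nu=-\frac12(H\pm\tr_{\partial M}K)|\ep|^2$. As $\nu$ points out of $M$, the trapping condition makes this nonpositive for one of the two signs, which we choose.

Near a bolt we impose $\sigma_\nu\tau_1\ep=-\ep$. Smoothness of the data gives $u=p\delta+\mathcal{O}(\delta^2)$ and $H=-1/\delta+\mathcal{O}(1)$, with $P$ and $E$ bounded. The field $B$ is bounded as well, because the horizontal components of $\nabla\partial_\psi$ vanish at the bolt. Therefore
\begin{equation}
j\cdot\nu\leq\left[\frac1{2\delta}\left(1-\frac{2\sqrt{1+a^2}}{p}\right)+\mathcal{O}(1)\right]|\ep|^2 .\label{bolt}
\end{equation}
This is nonpositive for small $\delta$ because $a>a_p$.

On the sphere $r=L$ consider the line bundle $\sigma_\nu=\tau_1=1$. In the background it is flat, since the twist cancels the spin connection. By (\ref{falloff}) it therefore has a section $\ep_0$ with
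\begin{equation*}
|\ep_0|^2=L\,N(L),\qquad|D^\Sigma\ep_0|=\mathcal{O}(L^{-\alpha})|\ep_0| .
\end{equation*}
We impose $\ep=\ep_0+\ep_-$ with $\sigma_\nu\tau_1\ep_-=-\ep_-$. As $L\to\infty$ both $H$ and $W$ tend to $3$, while $P$ and $\lambda Z$ tend to zero. Hence $\langle\ep_-,\mathcal{B}\ep_-\rangle\leq-2|\ep_-|^2$ for large $L$. The part of $\mathcal{B}\ep_0$ with $\sigma_\nu\tau_1=-1$ comes only from $\mathcal{D}$, $P$ and $E$, and is $\mathcal{O}(L^{-\alpha})|\ep_0|$. Completing the square in $\ep_-$ yields
\begin{equation}
\oint_{r=L}j\cdot\nu\leq\tfrac12L\,N(L)\oint_{r=L}\left(W+\lambda B_\nu-H\right)+\mathcal{O}(L^{4-2\alpha}).\label{outer}
\end{equation}

With these boundary conditions the equation $\sigma\cdot\hat D\ep=0$ has a smooth solution. Each homogeneous condition is defined by a Hermitian involution that anticommutes with $\tau_2\sigma_\nu$ and with the symbol of $\mathcal{D}$. Such chirality conditions are elliptic and self-adjoint for the Dirac operator $i\tau_2\,\sigma\cdot D$ on a compact manifold \cite{BB}. The problem is thus Fredholm of index zero, and terms of order zero do not change the index. For a solution of the homogeneous problem, integrating (\ref{div}) gives $\hat D\ep=0$ everywhere and $\ep=0$ at $r=L$. The kernel is therefore trivial, and the inhomogeneous problem can be solved. For its solution, (\ref{div}) shows that the left side of (\ref{outer}) is nonnegative.

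It remains to evaluate the right side of (\ref{outer}). We have $u=L\,(1+\mathcal{O}(L^{-\alpha}))$ and $\dot W=\mathcal{O}(u^{-2})$, so $W(u)=W(L)+\mathcal{O}(L^{-2-\alpha})$. The sphere has area $\pi L^2(1+\mathcal{O}(L^{-\alpha}))$ and carries flux exactly $2\pi$, so
\begin{equation*}
\oint\lambda B_\nu=\frac12\oint\lambda u\,dA=\oint\frac{\lambda(L)}{L}+\mathcal{O}(L^{-\alpha}).
\end{equation*}
At $u=L$ we have $n=N+a^4/(2L^3)+\mathcal{O}(L^{-5})$, and hence
\begin{equation*}
W(L)+\frac{\lambda(L)}{L}=\frac1L\left(2n+\frac{N^2}{n}\right)=\bar H+\frac{a^4}{2L^4}+\mathcal{O}(L^{-6}).
\end{equation*}
The area element in $M$ is $2\pi u/p$ times that in $Q$, and $H-\bar H=\mathcal{O}(L^{-\alpha})$. All the errors therefore vanish as $L\to\infty$, and (\ref{outer}) becomes
\begin{equation}
0\leq2pG\left(\mathcal{E}+\frac{\pi a^4}{8Gp}\right).\label{final}
\end{equation}
Letting $a$ decrease to $a_p$ proves (\ref{main}). The soliton itself has $H=\bar H+a_p^4/(2r^4)+\mathcal{O}(r^{-6})$, so it attains the bound.

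Suppose now that $\mathcal{E}=\mathcal{E}_p$, and set $a=a_p$. We first show that $Q$ carries a nonzero spinor with
\begin{equation}
\hat D\ep=0,\qquad\langle V\rangle=0,\label{parallel}
\end{equation}
obeying the boundary condition on $\partial M$. Take one truncated region $Q'$ containing a shell $r_1\leq r\leq r_2$. If $Q'$ carried no such spinor, Rellich's lemma would bound $\int_{Q'}(|\hat D\ep|^2+\langle V\rangle)$ below by a positive multiple of $\|\ep\|^2_{H^1(Q')}$, for all $\ep$ obeying that boundary condition. Such a bound survives a $C^1$-small change of $m_i$.

We could then let $a$ depend on position, interpolating across the shell from a constant slightly above $a_p$ inside to a constant slightly below $a_p$ outside. The identity (\ref{div}) would still hold, with $V\geq0$ outside $Q'$. The bolt term (\ref{bolt}) involves only the inner constant and (\ref{final}) only the outer one. The preceding proof would give $\mathcal{E}>\mathcal{E}_p$, a contradiction. So each $Q'$ has a nonzero space of solutions of (\ref{parallel}). These spaces have dimension at most four and decrease as $Q'$ grows. Hence a solution exists on all of $Q$, and being parallel it vanishes nowhere.

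By (\ref{squares}) this spinor has $X=Y=0$, that is
\begin{equation}
\tau_1S\ep=v_0\ep,\qquad\tau_1\Phi\ep=B_0\ep .\label{proj}
\end{equation}
Since $\langle\tau_3S\rangle=iv_0\langle\tau_2\rangle$ is real, $\langle\tau_2\rangle=0$. Then (\ref{SPhi}) gives $(v\cdot B)\langle\tau_1\rangle=v_0B_0|\ep|^2>0$. As $v\cdot B>0$ near infinity, $\langle\tau_1\rangle$ is positive everywhere. The condition on $\partial M$ would force $\langle\tau_1\rangle=0$, so $\partial M$ is empty. Moreover $(\tau_1S)^2=|v|^2-\kappa^2$, so $|v|\geq v_0>0$. The proper function $u:Q\to(0,\infty)$ thus has no critical points, and $Q\cong(0,\infty)\times S^2$.

To recover the spacetime, adjoin a unit timelike vector $e_0$ to $TQ$, and use the Lorentz connection with $\nabla_ie_0=K_{ij}e_j$. Its Dirac matrices are $\gamma^i=\sigma_i\tau_1$ and $\gamma^0=\tau_1\tau_3$, and its spinor derivative is $\nabla_i=D_i+\frac12K_{ij}\sigma_j\tau_3$. Then $\tau_1S$ is Clifford multiplication by the covector $(\kappa,v_i)$. Likewise $i\tau_1\Phi=\frac12F_{ab}\gamma^a\gamma^b$, where $F_{ij}=\varepsilon_{ijk}B_k$ and $F_{0i}=E_i$. For $\chi=u^{-1/2}\ep$ the equation $\hat D\ep=0$ takes the covariant form
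\begin{equation}
\nabla_i\chi+\tfrac14\gamma_i(\tau_1S-W)\chi+\tfrac14\lambda\,(\tau_1\Phi)\gamma_i\chi=0 .\label{killing}
\end{equation}

The Lorentz invariant $\langle\tau_1\rangle+i\langle\tau_2\rangle$ is positive. We can therefore pass to a local Lorentz frame in which $\chi$ is a positive multiple of a constant spinor with $\sigma_3=\tau_1=1$. In this frame (\ref{proj}) says that $\kappa=E=0$, and that $v$ and $B$ point along the third axis with lengths $v_0$ and $B_0$. Let $\theta^a$ be the dual frame, restricted to $TQ$. Then
\begin{equation*}
q=\eta_{ab}\theta^a\theta^b,\qquad\theta^3=\frac{d\rho}{n\sqrt f},\qquad dA=\frac{2\,\theta^1\wedge\theta^2}{\rho^2}.
\end{equation*}
Using $v_0-W+\lambda B_0=-2u/n$ and $v_0-W-\lambda B_0=-2nu/\rho^2$, equation (\ref{killing}) becomes
\begin{equation*}
\left(d+\tfrac14\omega_{ab}\gamma^a\gamma^b-iA\right)\chi
=\left[\frac{u}{2n}\left(\theta^0\gamma_0+\theta^3\gamma_3\right)+\frac{nu}{2\rho^2}\,\theta^I\gamma_I\right]\chi .
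\end{equation*}
Since $\gamma^3\chi=\chi$ and $\gamma^1\gamma^2\chi=i\chi$, we read off
\begin{equation}
\omega^0{}_3=\frac un\,\theta^0,\qquad\omega^I{}_3=\frac{nu}{\rho^2}\,\theta^I,\qquad\omega^0{}_I=0,\qquad\omega^1{}_2=2A .\label{omega}
\end{equation}

The symmetry of $K_{ij}$ gives $d\theta^a=-\omega^a{}_b\wedge\theta^b$. It follows that $\theta^0/n$ is closed, and that the forms $\theta^I/\rho$ and $2A$ obey the structure equations of a sphere of radius $1/2$. As $Q$ is simply connected, $\theta^0=n\,dt$ for a function $t$, and the $\theta^I/\rho$ are pulled back by a map from $Q$ to that sphere. Together with $\rho$ this map gives a proper local diffeomorphism onto $(a_p,\infty)\times S^2$, which is then a diffeomorphism. The circle bundles have the same curvature and so are isomorphic.

Away from the bolt, $(M,g)$ is therefore the graph of $t$ in the spacetime (\ref{soliton}), with $r=\rho$. The forms (\ref{omega}), the covector $(\kappa,v)$ and the two-form $F$ coincide with the connection, $d\log u$ and $\frac12u\,dA$ of the reduced soliton. These determine $K_{ij}$, $\kappa$ and $E_i$ respectively, so the graph has extrinsic curvature $K$.

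The embedding extends over the bolt. Along any curve, the lapse and shift of $\partial_t$ and their derivatives obey the linear Killing transport equations. By the Gauss, Codazzi and vacuum equations the coefficients are built from $g$, $K$ and their derivatives, and so are smooth on all of $M$. Hence the shift $-N^2dt$ extends smoothly, and so does $t$. The smooth metric $g+N^2dt^2$ on $M$ is isometric to the static slice away from the bolt. This isometry extends to the metric completions, and is smooth by the Myers-Steenrod theorem. This completes the proof of the equality statement.

\bigskip

The method also applies in $2k+3$ spacetime dimensions when $K=0$. Replace $\frac14d\Omega_2^2$ in (\ref{soliton}) by a compact K\"ahler-Einstein metric of complex dimension $k$ and Einstein constant $2k+2$. Let $dA_0$ be twice its K\"ahler form, and take $f=1-(a/r)^{2k+2}$. A product of two-spheres gives the solitons of \cite{CM1,CM2}. If $\psi$ has period $\beta$, smoothness requires $a=a_\beta>0$ with $(k+1)(1+a_\beta^2)^{1/2}=2\pi/\beta$. Define $\mathcal{E}$ by (\ref{energy}) with $\bar H=(2k+1)N/r$. \emph{Every metric on the soliton manifold that is invariant under $\partial_\psi$, has $R_g\geq-(2k+1)(2k+2)$, and obeys \emph{(\ref{falloff})} with $\alpha=2k+2$ satisfies}
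\begin{equation}
\mathcal{E}\geq-\frac{a_\beta^{2k+2}\,\mathrm{Vol}}{16\pi G},\label{higher}
\end{equation}
\emph{and the soliton attains this value.} Here Vol is the volume of the surface $r=1$ in the metric $\bar g$.

For the proof we use two copies of the canonical spin$^c$ bundle of the base, or of its conjugate, with the spin connection twisted by $-\frac i2(k+1)A$. The $\sigma_i$ are now Hermitian Dirac matrices in $2k+1$ dimensions. Define $m_i$ by (\ref{m}) with $P=0$ and
\begin{equation*}
Z_i=\tfrac12\{\sigma_i,\Phi\},\qquad\Phi=-\tfrac i4u\,(dA)_{ij}\sigma_i\sigma_j\tau_1,\qquad W=\frac{(k+1)n}{u}+\frac{ku}{n}.
\end{equation*}
Here $u^2=\rho^2f$, $f=1-(a/\rho)^{2k+2}$ and $w=k+1-kf$, while $n,\lambda,x,v_0,B_0$ are given by the same formulas as before. The coefficient of $\sigma_i\,\sigma\cdot m$ in $\hat D_i$ becomes $-1/(4k)$, and (\ref{div}) holds with
\begin{equation*}
4V=R_q-\frac{4(k+1)}{u}\Phi\tau_1+2D\cdot m-m_im_i+\frac{(\sigma\cdot m)^2}{2k}.
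\end{equation*}
Put $|B|^2=\frac18u^2(dA)_{ij}(dA)_{ij}$. The Bianchi identity gives $D\cdot Z=v\cdot Z$, and bringing $dA$ to block diagonal form gives
\begin{equation*}
\sigma\cdot Z=(2k-1)\Phi,\qquad Z_iZ_i=(2k-3)\Phi^2+2|B|^2,\qquad\Phi^2\leq k|B|^2 .
\end{equation*}
With $b=(2k+1)/(2k)$ we then have $4V=R_g+(2k+1)(2k+2)+U$, where
\begin{align*}
U={}&b|v|^2+b\lambda^2\Phi^2+2(1-\lambda^2)|B|^2+2\lambda(b-x)\,v\cdot Z+\Big(2\dot W-\frac Wk\Big)\sigma\cdot v\,\tau_1\\
&+\Big(\frac{2k-1}{k}\lambda W-\frac{4(k+1)}{u}\Big)\Phi\tau_1+\Big(bW^2-(2k+1)(2k+2)\Big).
\end{align*}
The three large parentheses equal, in order,
\begin{equation*}
\frac{2xkf/n-2b(nw+kf/n)}{u},\quad\frac{(2k-1)f(1-\lambda^2)-2b(k+1)}{u},\quad\frac{b(nw+kf/n)^2}{u^2}.
\end{equation*}
Setting $X=(\sigma\cdot v-v_0\tau_1)\ep$ and $Y=(\Phi-kB_0\tau_1)\ep$, and using $xw=f(1-\lambda^2)$, we obtain
\begin{align*}
\langle U\rangle={}&b|X|^2+2\lambda(b-x)\re\langle X,Y\rangle+b\lambda^2|Y|^2\\
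&+\frac{2(1-\lambda^2)}{k}\left(|Y|^2+\langle k|B|^2-\Phi^2\rangle\right).
\end{align*}
This is nonnegative because $0<x<1<b$.

The boundary value problem is solved as before, and the bolt term is nonpositive for $a>a_\beta$. For $\ep_0$ we take the parallel spinor of the K\"ahler base, choosing the Clifford representation so that $\sigma_\nu\ep_0=\ep_0$. The Lichnerowicz formula on the base gives $Z_\nu\ep_0=(k/L)\ep_0$ in the background. Finally,
\begin{equation*}
W(L)+\frac{k\lambda(L)}{L}=\bar H+\frac{a^{2k+2}}{2L^{2k+2}}+o(L^{-2k-2}),
\end{equation*}
and the deviations of $u$ and $Z$ from the background change $W+\lambda Z_\nu$ only by $\mathcal{O}(L^{-2k-3})$. The analogue of (\ref{outer}) now gives (\ref{higher}).

The same proof gives a bound for the five-dimensional AdS soliton \cite{HoroMyers} without time symmetry. Consider data on $\mathbb{R}^2\times T^2$ that are invariant under rotations of $\mathbb{R}^2$ and obey the dominant energy condition. Assume (\ref{falloff}) for the flat-sliced background, in which $N=r$, $\bar H=3$ and $\psi$ has period $\beta$. Use untwisted spinors, periodic on $T^2$, which removes the term $8/u$ from (\ref{U}). Take $n=\rho$, $W=2\rho/u+u/\rho$ and $\lambda=0$. Then
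\begin{equation*}
U=\tfrac32(S-v_0\tau_1)^2+2\Phi^2,\qquad W=3+\frac{a^4}{2u^4}+\mathcal{O}(u^{-8}),
\end{equation*}
and the bolt term is nonpositive for $a>\pi/\beta$. Hence $\mathcal{E}\geq-(\pi/\beta)^4\,\mathrm{Vol}/(16\pi G)$, which is the energy of the AdS soliton.

For the gauge theory, (\ref{main}) means that no state described by five-dimensional data of the kind considered here lies below the EH soliton. We have not proved the conjecture of \cite{CM1} in full. The Killing vector is essential to our argument, since $W$ and $\lambda$ are functions of its length. On other manifolds we need (T) to define the twist, which excludes, for example, isolated fixed points. Nor have we addressed type IIB supergravity, whose reduction to five dimensions contains scalars that violate the dominant energy condition. These cases remain open.

\end{document}
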